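\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[runin]{\bfseries}{\S\thesection}{0.5em}{}[.]
\titleformat{\subsection}[runin]{\bfseries}{\S\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1.}\ }
\newcommand{\claim}[2]{\par\medskip\noindent(\sref{main}.#1) \emph{#2}\par\smallskip}
\newcommand{\pf}{\par\noindent\textsl{Proof.}\ }
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\inQED}{\hfill$\square$\par\medskip}
\newenvironment{statement}{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation.}\ \itshape}{\par\medskip}

\begin{document}
\begin{center}
{\Large\textsc{Subdivided $K_5$'s in $4$-connected graphs}}
\end{center}
\begin{center}
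Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{\emph{Abstract.}}
The Kelmans-Seymour conjecture, now a theorem of He, Wang and Yu, guarantees a subdivided $K_5$ in every nonplanar graph of connectivity at least five. We obtain this conclusion at connectivity four for two classes of nonplanar graphs: the apex graphs of minimum degree at least five, and all graphs of sufficiently large tree-width. In the first result neither the connectivity nor the degree can be lowered. The second confines Haj\'os' conjecture for $K_5$ to graphs of bounded tree-width. We also answer a question of Mader in the negative: more than $12(n-2)/5$ edges on $n$ vertices do not force a $K_4^-$, a $K_{2,3}$, or a subdivided $K_5$.

\head{Preamble} Graphs are finite and simple, and undefined terms follow~\cite{Diestel}. We write $TK_5$ for a subdivision of $K_5$, and $K_n^-$ for $K_n$ less an edge. A graph is \emph{apex} if deleting some vertex makes it planar.\par}

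\section{Introduction}
In the 1970s Kelmans and Seymour conjectured that, among $5$-connected graphs, $TK_5$ alone detects nonplanarity. Aigner-Horev~\cite{AH} proved this for apex graphs containing $K_{2,3}$. Both restrictions have since been removed. With the help of the theorem of Ma and Yu~\cite{MaYu1,MaYu2} on graphs containing $K_4^-$, the apex case was settled in~\cite{AK} and in~\cite{KMY}; the latter paper also covers all graphs containing $K_{2,3}$. The whole conjecture followed.

\begin{statement}\label{HWY}
\textbf{(He-Wang-Yu~\cite{HWY})} Every $5$-connected nonplanar graph contains a $TK_5$.
\end{statement}

Our subject is connectivity four, where \sref{HWY} says nothing. For apex graphs, we show that the fifth unit of connectivity can be replaced by the degree condition that it implies.

\begin{statement}\label{main}
Every $4$-connected nonplanar apex graph of minimum degree at least $5$ contains a $TK_5$.
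\end{statement}

For graphs of large tree-width we need neither an apex vertex nor a degree condition.

\begin{statement}\label{tw}
There is an integer $w_0$ such that every $4$-connected nonplanar graph of tree-width greater than $w_0$ contains a $TK_5$.
\end{statement}

Three icosahedra sharing a triangle form a $3$-connected nonplanar apex graph of minimum degree $5$ with no $TK_5$. For odd $n\ge7$, the square $C_n^2$ of a circuit is a $4$-connected nonplanar apex graph with no $TK_5$ (see \S\ref{pre}). So both numbers in \sref{main} are best possible, and large tree-width cannot be replaced by large order in \sref{tw}.

Haj\'os' conjecture for $K_5$, which is open, asserts that graphs with no $TK_5$ are $4$-colourable. A smallest counterexample is $4$-connected~\cite{YZ}, and it is nonplanar by the Four Colour Theorem. By \sref{tw}, \emph{the conjecture is therefore equivalent to its restriction to graphs of tree-width at most $w_0$.}

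The interest of~\cite{AH} in $K_{2,3}$ comes from questions of Mader~\cite{Mader}. One of them, recalled in~\cite{KMY,HWY}, asks whether every graph with $n\ge4$ vertices and more than $12(n-2)/5$ edges contains $K_4^-$, $K_{2,3}$, or a $TK_5$. The answer is no, and even the coefficient $12/5$ is too small.

\begin{statement}\label{question}
There is an apex graph with $98$ vertices and $231>12\cdot96/5$ edges that contains no $K_4^-$, no $K_{2,3}$, and no $TK_5$. For every $t\ge1$ there is a graph with $247t+3$ vertices and $594t$ edges that contains none of the three.
\end{statement}

\noindent
Here $12/5<594/247<5/2$, so the threshold $\lfloor 5n/2\rfloor$ proposed in~\cite{AH} is not refuted. We now describe the main ingredients.

\medskip\noindent\textbf{I.}
Ma and Yu~\cite{MaYu1} found a $TK_5$ in every $5$-connected nonplanar graph having a planar hammock (defined in \S\ref{pre}). They joined a facial wheel inside the hammock to two crossing paths outside it, a construction that also drives the work on Haj\'os' conjecture in~\cite{XXYY}. We extend their theorem to connectivity four by a short discharging argument.

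\begin{statement}\label{hammock}
If a $4$-connected nonplanar graph has a planar hammock all of whose vertices have degree at least $5$, then it contains a $TK_5$.
\end{statement}

\noindent\textbf{II.}
For \sref{main}, we take the $5$-connected case as known and study the smallest side of a $3$-disconnector in the planar part. By \sref{hammock} the other side supplies every crossing we need. Besides the wheels above, we use wheels centred at a neighbour of the apex vertex and joined to the outside by three paths. That construction is from~\cite{AK,KMY}, and our \sref{three} is akin to the wheel extension lemmas of~\cite{KMY,XXYY}.

\medskip\noindent\textbf{III.}
For \sref{tw}, a theorem of Robertson and Seymour provides a large wall with a crossing, and we give many of its vertices a fourth path. Liu and Thomas~\cite{LT} describe excluded subdivisions at large tree-width in much greater generality; we do not use their theorem.

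\medskip\noindent\textbf{IV.}
The natural common strengthening of \sref{HWY} and \sref{main} is that \textsl{every $4$-connected nonplanar graph of minimum degree at least $5$ contains a $TK_5$}. We have not been able to prove or disprove this. Our results show that a counterexample is not apex, has no planar hammock, and has tree-width at most $w_0$.

\head{Organization} After the preliminaries of \S\ref{pre}, we prove \sref{hammock} in \S\ref{sec-hammock} and \sref{main} in \S\ref{sec-apex}. The proofs of \sref{tw} and \sref{question}, in \S\ref{sec-tw} and \S\ref{sec-question}, depend only on \S\ref{pre}.

\section{Preliminaries}\label{pre}
For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N_G[X]=X\cup N_G(X)$. We call $X$ \emph{connected} if $G[X]$ is, and we identify components with their vertex sets. A $k$-\emph{disconnector} is a set of $k$ vertices whose deletion disconnects the graph. A $(w,Y)$-$k$-\emph{fan} consists of $k$ paths from $w$ to $Y$, internally disjoint from $Y$, any two of which meet only in $w$. By Menger's theorem, if there is no such fan, then some set of fewer than $k$ vertices other than $w$ meets all paths from $w$ to $Y$.

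\head{Hulls} Let $X$ be connected and $\rho\notin N[X]$. Let $\bar X$ be the component of $G-N(X)$ containing $\rho$. The \emph{hull} of $X$ (with respect to $\rho$) is the component $X'$ of $G-N(\bar X)$ containing $X$. It satisfies $N(X')=N(\bar X)\subseteq N(X)$ and $X'\cap N[\rho]=\emptyset$.

\head{Plane graphs} We use two standard facts.
\begin{itemize}
\item[(P.1)] Three disjoint connected sets have at most two common neighbours. Hence two disjoint connected sets have at most two common neighbours on any one face, or on the boundary of a disc in which the graph is drawn.
\item[(P.2)] If $X,Y$ are distinct components of $G-K$ with $N(X)=N(Y)=K$, then some simple closed curve meets $G$ exactly in $K$ and separates $X$ from $Y$.
\end{itemize}

A set $A\subseteq V(G)$ is a \emph{planar hammock} if $|A|\ge2$, $|N(A)|\le5$, and the edges meeting $A$ can be drawn without crossings in a closed disc with $N(A)$ on its boundary.

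In a $3$-connected plane graph, faces are bounded by induced circuits, and the other vertices on the faces at a vertex $w$ form a circuit $C_w$, the \emph{rim} of $w$. Put
\[
R_w=V(C_w)\sm N(w),\qquad\text{so that}\qquad |R_w|=\sum_{F\ni w}(|F|-3).
\]
A fan from $w$ that avoids $R_w$ is always shortened so that each of its paths contains exactly one neighbour of $w$. The path then has no other vertex on $C_w$.

\head{Previous results} Let $S$ be a cyclically ordered set of vertices. A \emph{cross} is a pair of disjoint paths, with ends in $S$ and no other vertices in $S$, whose ends alternate in the cyclic order.

\begin{statement}\label{cross}
\textbf{(\cite{RS9}; for $|S|=4$ also \cite{Seymour,Thomassen})} If every nonempty $X\subseteq V(G)\sm S$ has $|N(X)|\ge4$, then $G$ has a cross or can be drawn in a closed disc with $S$ on the boundary in the given order.
\end{statement}

\begin{statement}\label{atom}
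\textbf{(Mader~\cite{MaderAtom})} Let $G$ have connectivity $\kappa$, and let $A$ be a component of $G-S$ of least size over all $\kappa$-disconnectors $S$. If some $\kappa$-disconnector meets $A$, then $|A|\le\kappa/2$.
\end{statement}

\begin{statement}\label{perfect}
\textbf{(Perfect~\cite{Perfect})} If $G$ has a $(w,Y)$-$4$-fan, then the ends of any $(w,Y)$-$3$-fan are among the ends of some $(w,Y)$-$4$-fan.
\end{statement}

\begin{statement}\label{single}
\textbf{(Robertson-Seymour~\cite{RS1})} For every graph $L$ that can be drawn with one crossing there is a $w_0$ such that each graph with no $L$ minor arises, by clique-sums of order at most $3$, from planar graphs and graphs of tree-width at most $w_0$.
\end{statement}

\head{Graphs with no $TK_5$} Clique-sums of order at most $3$ create no $TK_5$. Indeed, the five branch vertices lie in one summand, and any detour through the other summand can be replaced by an edge of the clique.

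Also, $C_n^2$ has no $TK_5$ for $n\ge7$. Each gap between consecutive vertices is spanned by three edges. Given a $TK_5$ and any gap, choose a second gap so that the two together separate two branch vertices from the other three. Six paths cross this cut, so all six of its edges are used. Thus the $TK_5$ uses every edge of $C_n^2$, which forces $n=5$.

\section{Proof of \sref{hammock}}\label{sec-hammock}
We first study the minimal pieces that occur both here and in \S\ref{sec-apex}.

\subsection{Patches}
Let $k\in\{3,4,5\}$.

\head{Definition A} A $k$-\emph{patch} is a graph $P$ drawn in a closed disc, with a stable set $S=\{s_1,\dots,s_k\}$ on the boundary in this order and the set $A=V(P)\sm S$ inside, such that:
\begin{itemize}
\item[(A.1)] $A$ is connected, $|A|\ge3$, $N(A)=S$, and the vertices of $A$ have degree at least $4$;
\item[(A.2)] $|N(X)|>k$ for every connected $X\subset A$ with $2\le|X|<|A|$.
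\end{itemize}
Let $J$ be $P$ together with the circuit $s_1\dots s_ks_1$. Faces and rims always refer to $J$. The $k$ faces inside the disc that contain an edge of this circuit are the \emph{boundary faces}, and the other faces inside the disc are \emph{inner}. Let $O_i$ be the part in $A$ of the boundary face at $s_is_{i+1}$, and let $O=\bigcup O_i$.

\begin{statement}\label{structure}
$P[A]$ is $2$-connected and $J$ is $3$-connected. The $O_i$ are disjoint subpaths of the outer circuit $D$ of $P[A]$, with first vertex adjacent to $s_i$ and last vertex adjacent to $s_{i+1}$. A vertex of $A$ has at most two neighbours in $S$. An inner face contains at most one vertex of $S$, and so does the rim of a vertex of $A\sm O$.
\end{statement}

\pf Suppose $A-u$ is disconnected. If it has a component $\{v\}$, then $v$ has three neighbours in $S$, while the connected set $A-v$ is adjacent to all of $S$ by (A.2). Otherwise two of its components are adjacent to all of $S$. Both contradict (P.1), so $P[A]$ is $2$-connected.

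By (A.2), $A-u$ is now adjacent to all of $S$ for every $u\in A$. Hence each $s_i$ has at least two neighbours in $A$, and $u$ has at most two in $S$ by (P.1). It also follows that no two vertices, one of them in $S$, disconnect $J$. Two vertices of $A$ cannot do so either, as every nonempty subset of $A$ has at least three neighbours. Finally, the edges from $S$ to $D$ cut the annulus outside $D$ into faces, with at least one inner face at $s_i$ between the two boundary faces at $s_i$. This gives the remaining assertions.\QED

Euler's formula says $\sum_v(d_J(v)-6)+\sum_F2(|F|-3)=-12$. The outer face has length $k$ and the boundary faces have lengths $|O_i|+2$, so
\begin{equation}\label{euler}
\sum_{v\in A\sm O}(d_J(v)-6)+\sum_{v\in O\cup S}(d_J(v)-4)+\sum_{F\text{ inner}}2(|F|-3)=2k-6 .
\end{equation}
We call the terms on the left the \emph{charges} of the vertices and inner faces. The charge of $s\in S$ equals its number of neighbours in $A\sm O$.

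\begin{statement}\label{three}
Let $k\in\{3,4\}$ and $w\in A\sm O$. If $k=3$, assume that $R_w\cap S=\emptyset$ and that $S\subseteq N(X)$ for every connected $X\subseteq A$ with $|X|\ge2$ and $|N(X)|\le4$. Then $P-R_w$ has a $(w,S)$-$3$-fan.
\end{statement}

\pf The assumption on the sets $X$ holds also for $k=4$, by (A.2). In both cases $|R_w\cap S|\le k-3$, and every nonempty proper subset of $A$ has at least four neighbours.

Add a vertex $\rho$ outside the disc, adjacent to all of $S$. If there is no fan, then $Z\cup R_w$ separates $w$ from $\rho$ for some $Z$ with $|Z|\le2$. Let $K\subseteq Z\cup R_w$ be a minimal such separator. The component containing $w$ has at least two vertices, since $d(w)\ge4$. As $S\not\subseteq Z\cup R_w$, we get $|K|\ge5$, and so $|K\cap R_w|\ge3$. By (P.1) these vertices do not all lie on one face.

Let $\gamma$ be the curve through $K$ given by (P.2). On the side of $\gamma$ containing $w$, join $w$ to each vertex of $K\cap R_w$ by an arc through a face. The arcs cut this side into sectors. They leave $w$ through at least two faces, so at least two sectors contain an edge at $w$. Each such sector has a vertex of $Z\sm R_w$ on its boundary: either the edge ends at one, or the sector has vertices strictly inside, and these have at least four neighbours. Hence exactly two sectors contain edges at $w$, and each has just one vertex of $Z\sm R_w$ on its boundary.

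One of the two contains at least two edges at $w$. Let $w,r,z,r'$ be its boundary vertices in order, where $r,r'\in R_w$. They do not include all of $S$, so every component strictly inside is a single vertex adjacent to all four. There is such a vertex $n$, because at most one edge from $w$ ends at $z$. But the path $rnr'$ separates $w$ from $z$ in the sector. This leaves room neither for a second such vertex nor for the edge $wz$, a contradiction.\QED

\head{Setting A} $P\subseteq G$ is a $k$-patch containing all edges of $G[A\cup S]$ that meet $A$, and the vertices of $A$ have degree at least $5$ in $G$. Either $k=5$ and $N_G(A)=S$, or $k=4$ and $N_G(A)=S\cup\{x\}$, where all neighbours of $x$ in $A$ lie in $O$. Moreover,
\begin{equation}\label{tight}
|N_G(X)|\ge6\quad\text{for every connected $X\subset A$ with $2\le|X|<|A|$.}
\end{equation}

\begin{statement}\label{wheel}
In \textsc{Setting A}, suppose that no $w\in A\sm O$ has a $(w,N_G(A))$-$5$-fan in $G-R_w$. Then $\sum_{v\in O}(d_J(v)-4)\le2k-6$, and the inequality is strict if some inner face of length at least $4$ meets $O$.
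\end{statement}

\pf For $w\in A\sm O$ with $R_w\subseteq A$, choose a set $Z$ of at most four vertices that blocks the fan, and let $X_w$ be the component of $G-R_w-Z$ containing $w$. Then $X_w\subseteq A$. It is not $\{w\}$, as $d(w)\ge5$, and it is not $A$, as $N_G(A)\not\subseteq Z$. So (\ref{tight}) gives
\begin{equation}\label{two}
|R_w|\ge2,\quad\text{and if $|R_w|=2$ then $|N_G(X_w)|=6$ and $R_w\subseteq N_G(X_w)$.}
\end{equation}
Call a vertex of a face $F$ \emph{needy} if it lies in $A\sm O$, has degree $5$, and all its other faces are triangles. We show that
\begin{equation}\label{pentagon}
\text{an inner $5$-face contained in $A$ has at most three needy vertices.}
\end{equation}

Suppose $F=v_1\dots v_5$ with $v_1,\dots,v_4$ needy. Put $X=X_{v_2}$ and $Y=X_{v_4}$. By (\ref{two}), $v_4,v_5\in N_G(X)$ and $v_1,v_2\in N_G(Y)$. Form a graph from the edges of $G$ meeting $A$ and a new vertex $\rho$ adjacent to all of $N_G(A)$, and take $\bar X,\bar Y$ and hulls in this graph. We have $N(\bar X)=N_G(X)$. Otherwise the hull of $X$ has at most five neighbours and so equals $A$; but then $N_G(X)$ contains the seven vertices of $N_G(A)\cup\{v_4,v_5\}$. Likewise $N(\bar Y)=N_G(Y)$.

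If $k=4$, contract the edge $\rho x$. In either case we now have a plane graph with $F$ as a face, since the neighbours of $x$ in $A$ lie on boundary faces. By (P.1), neither $N_G(X)$ nor $N_G(Y)$ has a third vertex on $F$. Hence $v_1,v_3\in X$ and $v_3,v_5\in Y$. Put
\[
I=X\cap Y,\qquad K=(N_G[X]\cap N_G[Y])\sm I .
\]
Inclusion-exclusion gives $|K|=|N_G(X)|+|N_G(Y)|-|N_G(X\cup Y)|\le7$. Note that $v_1,v_2,v_4,v_5\in K$ and $N_G(I)\subseteq K$.

There is a $v_2v_4$-path with interior in $\bar X\cup\bar Y$, and this interior avoids $I\cup K$. Close the path through $F$ to a curve that separates $v_3$ from $v_1$ and $v_5$. The component of $I$ containing $v_3$ has at least five neighbours other than $x$, by (\ref{tight}) or because $d_J(v_3)=5$. So at least three vertices of $K-x$ lie strictly on the side of $v_3$.

Let $u\notin F$ be the third vertex of the triangular face at $v_1v_5$. Then $u\in I\cup K$, and $u$ is on the side of $v_1$. If $u\in K$, then $v_1,v_5,u$ are three further vertices of $K$. If $u\in I$, its component in $I$ has at least three neighbours other than $v_2,v_4$, and each of them is $x$ or lies on the side of $v_1$. Counting $v_2$ and $v_4$ as well, we get $|K|\ge8$. This contradiction proves (\ref{pentagon}).

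Now let the inner faces distribute charge as follows.
\begin{itemize}
\item A $4$-face gives $\frac12$ to each of its vertices, except that the share of a vertex of $S$ goes to the opposite vertex.
\item A $5$-face contained in $A$ gives $1$ to each needy vertex and $\frac12$ to each other vertex.
\item Every other face of length at least $5$ gives $1$ to each of its vertices in $A$.
\end{itemize}
By (\ref{pentagon}), no face ends with negative charge. A vertex $w\in A\sm O$ that ends with negative charge has degree $5$ and receives at most $\frac12$. Then either all its faces are triangles, or the only exception is a $4$-face whose vertex opposite $w$ is in $A$. Both contradict (\ref{two}). Finally, a vertex of $O$ receives a positive amount from each nontriangular inner face containing it. The assertion follows from (\ref{euler}).\QED

\subsection{Proof of \sref{hammock}}
Let $A$ be a minimal planar hammock among those whose vertices have degree at least $5$, and let $S=N(A)$. Draw the edges meeting $A$ in a disc, and add a vertex $\rho$ outside it, adjacent to all of $S$.

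If $|S|\le3$, then $V(G)=A\cup S$ by $4$-connectivity, and $G$ is planar. So $|S|\ge4$, and by $4$-connectivity each component of $A$ has at least four neighbours. By (P.1), $A$ is connected. Also $|A|\ge3$, since otherwise the two vertices of $A$ have three common neighbours in $S$. If $|S|=4$, deleting from $A$ a vertex cofacial with $\rho$ leaves a smaller planar hammock. So $|S|=5$.

Let $X\subseteq A$ be connected with $|X|\ge2$ and $|N(X)|\le5$. By (P.2) its hull is a planar hammock, and so the hull is $A$. Then $N(X)=S$, whence $X=A$. We are therefore in \textsc{Setting A} with $k=5$.

As $\sum_{v\in O}(d_J(v)-4)\ge|O|\ge5$, \sref{wheel} gives a vertex $w\in A\sm O$ with a $(w,S)$-$5$-fan avoiding $R_w$. Its paths meet $C_w$ in the cyclic order of their ends in $S$. Since $G$ is nonplanar, \sref{cross} gives a cross in $G-A$ for this order. The cross, the four paths of the fan that lead to its ends, and $C_w$ form a $TK_5$.\QED

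\section{Apex graphs of minimum degree five}\label{sec-apex}
Suppose that $G$ is a counterexample to \sref{main}, and that $H=G-x$ is a plane graph. Then $H$ is $3$-connected with minimum degree at least $4$. We call the neighbours of $x$ \emph{terminals}; every vertex of degree $4$ in $H$ is a terminal. In this section $N$ stands for $N_H$. By \sref{hammock}, $G$ has no planar hammock.

\claim{A}{Let $K$ be a $4$-disconnector of $G$, and let $M$ be a component of $H-K$ containing a terminal. Then $N(M)$ is a $3$-disconnector of $H$. Such an $M$ exists.}
\pf Existence holds because $d(x)\ge5$. The claim is clear if $x\in K$. Otherwise take a component $M'$ of $G-K$ not containing $x$. It has no terminal and at least two vertices, and $N(M')=K$. If also $N(M)=K$, then $M'$ is a planar hammock by (P.2).\inQED

By the apex case of \sref{HWY}, $G$ has a $4$-disconnector, and so $H$ has a $3$-disconnector. Choose a $3$-disconnector $S$ of $H$ and a component $A$ of $H-S$ with $|A|$ minimum. By (P.1), $H-S$ has just one other component $B$. Both $A$ and $B$ have at least two vertices and contain a terminal. In fact $|A|\ge3$, for otherwise both vertices of $A$ are adjacent to all of $S$, contrary to (P.1). By the choice of $A$, every nonempty proper subset of $A$ has at least four neighbours in $H$. Thus the edges of $H$ meeting $A$ form a $3$-patch. By \sref{atom},
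\begin{equation}\label{miss}
\text{no $3$-disconnector of $H$ meets $A$.}
\end{equation}

\claim{B}{No two adjacent vertices $u,v\in A$ have three common neighbours in $G$.}
\pf By (\sref{main}.A) and (\ref{miss}), no $4$-disconnector of $G$ contains both $u$ and $v$. So $G-u-v$ is $3$-connected and has a circuit through any three vertices. A circuit through three common neighbours completes a $TK_5$.\inQED

\claim{C}{There is no $w\in A$ with a circuit $C\subseteq H[A\cup S]-w$ and a $(w,S\cup\{x\})$-$4$-fan each of whose paths meets $C$ in exactly one vertex.}
\pf Order $S\cup\{x\}$ as the paths meet $C$. As $B$ is not a planar hammock, $G[B\cup S\cup\{x\}]$ has a cross for this order, by \sref{cross}. The cross completes a $TK_5$.\inQED

\head{Outline} A \emph{piece} is a connected set $X\subseteq A$ with $|X|\ge2$ and $|N(X)|\le4$. We distinguish two cases.

\smallskip\noindent\textsc{Wide Case:} every piece $X$ satisfies $S\subseteq N(X)$.

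\noindent\textsc{Narrow Case:} some piece does not.

\smallskip\noindent
In each case we work in a patch and use (\ref{euler}) to find many terminals on its boundary faces. Two constructions of a $TK_5$ recur. Both use a vertex $y$ outside the patch, with a fan that avoids the interior of the patch and ends at $x$ and at three boundary vertices $s,s',s''$.
\begin{itemize}
\item[(F.1)] A terminal $w\notin O$ inside the patch has a $3$-fan to $s,s',s''$ in $P-R_w$. Then the two fans, $C_w$, and the edge $wx$ form a $TK_5$.
\item[(F.2)] Three terminals in $O$ are matched by edges to $s,s',s''$. Then these terminals, $x$, and $y$ are the branch vertices of a $TK_5$ that uses the circuit $D$ of \sref{structure}.
\end{itemize}

\subsection{The Wide Case}
Here $P$ is the $3$-patch on $A\cup S$. Any $y\in B$ has a $(y,S\cup\{x\})$-$4$-fan. So \sref{three} and (F.1) give
\begin{equation}\label{beta}
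R_w\cap S\ne\emptyset\quad\text{for every terminal $w\in A\sm O$.}
\end{equation}

\claim{D}{If $w\in A\sm O$ is not a terminal and $C_w\subseteq H[A]$, then $|R_w|\ge3$ or $R_w$ contains a terminal.}
\pf Suppose not. By (\sref{main}.C), some set $Z$ with $|Z|\le3$ meets all paths from $w$ to $S\cup\{x\}$ in $G-R_w$. Let $X\subseteq A$ be the component of $G-R_w-Z$ containing $w$. Then $|X|\ge2$ and $|N_G(X)|\le5$.

If $X$ contains a terminal, it is a piece. If not, consider its hull in $H$ with respect to a vertex of $B$. Either the hull has at most four neighbours and is a piece, or it equals $X$ and is a planar hammock by (P.2), which is impossible. So $S\subseteq N(X)$ in all cases. As $R_w\subseteq A$, this forces $Z=S$. Hence $X$ has no terminal and is a component of $H[A]-R_w$.

Let $t\in A$ be a terminal. Its component in $H[A]-R_w$ has at most two neighbours in $S$, by (P.1), and so at most four in all. It is not a piece, so it is $\{t\}$, and $t$ is adjacent to two vertices of $R_w$ and two of $S$. In particular $t\in O$. Since $H[A]$ is $2$-connected, $X$ too is adjacent to both vertices of $R_w$. A second terminal in $A$ would therefore have three neighbours in common with $t$ and $X$, contrary to (P.1). So $t$ is the only terminal in $A$. As it lies on a boundary face, $A$ is a planar hammock of $G$, a contradiction.\inQED

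Distribute the charges in (\ref{euler}) as follows.
\begin{itemize}
\item Each $s\in S$ gives $1$ to each of its neighbours in $A\sm O$.
\item An inner face $F$ containing some $s\in S$ gives $2$ to each of its $|F|-3$ vertices outside $N[s]$.
\item An inner face contained in $A$ divides its charge equally among its vertices, with two exceptions. On a $4$-face, the share of a terminal goes to the opposite vertex. A $5$-face containing a terminal instead gives $1$ to each of its nonterminals.
\end{itemize}
No face and no vertex of $S$ ends with negative charge. A terminal in $A\sm O$ receives at least $2$, by (\ref{beta}). A nonterminal $w\in A\sm O$ receives at least $1$ if its rim meets $S$. Otherwise the same follows from (\sref{main}.D), because faces of length $4$, $5$, and at least $6$ give $w$ at least $\frac12$, $\frac45$, and $1$ respectively, and a face containing a terminal of $R_w$ gives it at least $1$.

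Thus $\sum_{v\in O}(d_J(v)-4)\le0$, and all vertices of $O$ are terminals. The first vertices of $O_1,O_2,O_3$ are matched to $S$, so (F.2) gives a $TK_5$. This settles the \textsc{Wide Case}.

\subsection{The Narrow Case}
Let $A'$ be a minimal piece with $S\not\subseteq N(A')$, and let $S'=N(A')$; then $|S'|=4$. The component of $H-S'$ containing $B$ is adjacent to all of $S'$. Otherwise its neighbours form a $3$-disconnector contained in $A\cup S$, and by (\ref{miss}) this is $S$, contrary to $S\not\subseteq S'$. By (P.2), the edges of $H$ meeting $A'$ form a graph $P$ drawn in a disc with $S'=\{s_1,\dots,s_4\}$ on the boundary. As $A'$ is not a planar hammock of $G$, it contains a terminal.

If $|A'|=2$, then by (P.1) its two vertices have degree $4$ in $H$ and two common neighbours in $S'$. They also share $x$, contrary to (\sref{main}.B). So $|A'|\ge3$. Every $X\subseteq A'$ has $N(X)\cap S\subseteq S'$, so the minimality of $A'$ makes $P$ a $4$-patch. From now on $J$, $O$ and rims refer to this patch. Fix $y\in S\sm S'$.

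\claim{E}{$G-A'$ has a $(y,S'\cup\{x\})$-$5$-fan.}
\pf Otherwise some $4$-disconnector $K$ of $G$, disjoint from $A'\cup\{y\}$, separates $y$ from $A'$. Let $M$ be the component of $H-K$ containing $A'$. By (\sref{main}.A) and (\ref{miss}), $N(M)$ misses $A$, so $A\subseteq M$. But $y$ has a neighbour in $A$.\inQED

Consequently (F.1) and (F.2) are available for any three vertices of $S'$. By \sref{three} and (F.1), all terminals of $A'$ lie in $O$.

We check (\ref{tight}). Let $X\subset A'$ be connected with $2\le|X|<|A'|$ and $|N_G(X)|\le5$. By (A.2), $X$ has no terminal. Add to $P$ a vertex $\rho$ outside the disc, adjacent to $S'$ and to the terminals of $A'$; the graph stays plane. The hull of $X$ with respect to $\rho$ has no terminal, so by (P.2) it is a planar hammock of $G$. This is impossible, and so we are in \textsc{Setting A}.

By $4$-connectivity, $G-A'-B$ has four disjoint paths from $S'\cup\{x\}$ to $S\cup\{x\}$. They would extend four paths of any $5$-fan as in \sref{wheel} to a fan forbidden by (\sref{main}.C). Hence \sref{wheel} applies and gives
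\begin{equation}\label{slack}
\sum_{v\in O}(d_J(v)-4)\le2 .
\end{equation}

\claim{F}{Each $O_i$ is a single vertex $o_i$. Exactly two of these are terminals, both of degree $4$ in $H$, and all inner faces meeting $O$ are triangles.}
\pf By (F.2), no three terminals of $O$ are matched to $S'$. So at most two of the paths $O_i$ consist entirely of terminals. By (\ref{slack}), exactly two do, each of the other two has exactly one nonterminal, and equality holds in (\ref{slack}). Hence the terminals have degree $4$, and by \sref{wheel} the inner faces meeting $O$ are triangles.

If a path containing a nonterminal has a second vertex, then one of its ends, say the first, is a terminal. This end and the first vertices of the two all-terminal paths are matched to $S'$. If an all-terminal path $O_i$ has two ends, match them to $s_i$ and $s_{i+1}$; an end of the other all-terminal path is matched to a third vertex of $S'$. Both are impossible.\inQED

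Let $o=o_1$ and $o'$ be the two terminals. The neighbours of $o$ in $H$ form a path $s_1dd's_2$, and $o'\notin\{d,d'\}$ by (\sref{main}.B). Close this path to a circuit through $y$, using two paths of the fan in (\sref{main}.E). If $P-o$ has an $(o',N(o))$-$3$-fan, then that fan, the circuit, three edges at $o$, and the path $oxo'$ form a $TK_5$.

So there is a set $K$ with $|K|\le2$ such that the component $Y$ of $P-o-K$ containing $o'$ misses $N(o)$. The component of $Y\cap A'$ containing $o'$ has all its neighbours in $K\cup\{s_3,s_4\}$. By (A.2) it is $\{o'\}$, and $N(o')=K\cup\{s_3,s_4\}$. Hence $o'=o_3$, $K\subseteq A'$, and $s_3,s_4\in Y$. Now $o_2$ is adjacent to $s_3\in Y$ and to $s_2\notin Y\cup K$, so $o_2\in K$. Similarly $o_4\in K$.

Thus $N(o_3)=\{s_3,s_4,o_2,o_4\}$. Interchanging $o$ and $o'$ gives $N(o_1)=\{s_1,s_2,o_2,o_4\}$, so $o_2o_4=dd'$ is an edge. The five edges among $o_1,\dots,o_4$, the path $o_1xo_3$, the four edges $o_is_i$, and the paths from $y$ to $S'$ in (\sref{main}.E) form a $TK_5$. This completes the proof of \sref{main}.\QED

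\section{Proof of \sref{tw}}\label{sec-tw}
We construct a graph $L$ of maximum degree $3$, drawn with one crossing, such that every $4$-connected graph containing a subdivision of $L$ contains a $TK_5$. This suffices. A $4$-connected graph obtained by clique-sums of order at most $3$ is a subgraph of one summand. So by \sref{single}, a $4$-connected nonplanar graph of tree-width greater than $w_0$ has $L$ as a minor, and therefore contains a subdivision of $L$.

\head{Walls} A \emph{wall} has as vertices the integer points of a rectangle. Its edges are all the pairs $(i,j)(i+1,j)$, and the pairs $(i,j)(i,j+1)$ with $i+j$ even. A \emph{box} is the part of a wall in a subrectangle, and its \emph{ports} are the vertices of its top row that have an upward edge.

\begin{statement}\label{route}
There is an integer $\lambda$ with the following property. Let at most eleven boxes occupy the same rows of a wall, at distance at least $\lambda$ from one another and from the sides of the wall. Choose at most four ports in each. If disjoint curves outside the boxes join the chosen ports in pairs, then so do disjoint paths of the wall that meet the boxes only at their ends.
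\end{statement}

\pf There are finitely many patterns, a pattern being the number of boxes, the numbers of ports, and the pairing. For each realizable pattern fix a system of curves that crosses the line $\ell$ through the top rows finitely often. The number of crossings is then bounded by an absolute constant. The arcs above $\ell$ are pairwise nested or side by side, and so are those below. For large $\lambda$, the crossing points can be given their own pairs of adjacent columns in the spaces beside the boxes. Replace each arc by two vertical zigzag paths and a segment of a row. Use rows farther from $\ell$ for outer arcs, and rows beneath the boxes for the arcs below $\ell$.\QED

Suppose the boxes are grouped into \emph{units} of one or two boxes. Joining the two boxes of a unit by a thin strip makes each unit a disc. Given a plane graph with a vertex for each unit, whose degree is the number of chosen ports of the unit, a homeomorphism of the plane takes small discs around the vertices to the units. So \sref{route} realizes the edges of this graph by paths between ports.

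\head{The graph $L$} Put $h=\lambda+10$. Take a wall with rows $|j|\le h+\lambda+10$. In it take $1000$ consecutive boxes $B_1,\dots,B_{1000}$, called \emph{blocks}, each with $2\lambda+21$ columns and with rows $|j|\le h$. Let $v_i$ be the central vertex of $B_i$. To the left of the blocks take a box $Q$ with rows $|j|\le h+10$ and four ports. Leave at least $\lambda+10$ columns to the left of $Q$, between $Q$ and $B_1$, and to the right of $B_{1000}$. Replace $Q$ by its four ports and two crossing edges, which join the first port to the third and the second to the fourth. This is $L$. The blocks and the connected remainder $B_0$ are its \emph{parts}.

\head{Legs} Let $G$ be $4$-connected and contain a subdivision $W$ of $L$. Assign the interior of each subdivided edge to the part containing one of its ends, so that each part stays connected. We add paths, called \emph{legs}, one at a time.

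Choose a block $B_i$ containing no end of a leg, and put $v=v_i$. Let $Y$ consist of the vertices of $W$ and of the existing legs, other than $v$ and the interiors of the three subdivided edges at $v$. By \sref{perfect} there is a $(v,Y)$-$4$-fan, three of whose paths have the same ends as those edges. Substitute these three paths into $W$, and let the fourth be the leg of $v$. The substitution disturbs no earlier leg. Each leg has two ends, so we can give legs to $500$ of the vertices $v_i$.

For such a vertex $v$, follow its leg. Whenever the current leg ends in the interior of an earlier one, continue along the earlier one away from its start. This gives a path $P_v$, internally disjoint from $W$, from $v$ to a vertex $t_v$ of $W$. The vertex $t_v$ is not on any of the three subdivided edges at $v$, ends included. If $P_u$ and $P_v$ share an internal vertex, then $t_u=t_v$.

\head{Case A} \emph{Some part $B$ contains $t_v$ for at least $17$ vertices $v$.}
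Eight of these vertices lie in a wall $W'$ formed by consecutive blocks other than $B$. The union of $B$ and their eight paths $P_v$ contains a tree that has exactly these eight leaves and meets $W'$ in nothing else. Around each leaf take a $21\times21$ box; in it the leaf has a $3$-fan to ports.

If the tree has a vertex of degree at least $4$, that vertex has a $4$-fan in the tree to four leaves. Realizing $K_4$ on their boxes in $W'$ gives a $TK_5$.

Otherwise pair the eight leaves by paths in the tree of least total length. These paths are edge-disjoint, and hence disjoint, as the tree has maximum degree $3$. Make the two boxes of the first pair separate units with three ports each. Make each other pair $v,v'$ one unit, in which $v$ reaches four ports: three in its own box, and one through $v'$. Realize the planar graph $K_5^-$ on these five units in $W'$. The path of the first pair supplies the missing edge.

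\head{Case B} \emph{Each part contains $t_v$ for at most $16$ vertices $v$.}
Discard the vertices $v$ with $t_v\in B_0$. To each remaining $v$ associate the indices of the blocks containing $v$ and $t_v$. An index is associated with at most $17$ vertices. Since $484>4\cdot6\cdot17$, we can greedily choose five vertices such that indices associated with different ones differ by at least $2$. Their paths $P_v$ are disjoint.

If the two indices of $v$ differ by at least $2$, enlarge each of the two blocks by $10$ on all sides, and let the resulting boxes form a unit. Then $v$ has a $3$-fan to ports of its own box, and it reaches a port of the other box through $P_v$.

Otherwise enlarge the union of the one or two blocks by $10$ on all sides, and let this box be the unit. The hexagonal lattice is internally $4$-connected. So at most three vertices can separate $v$ from the ports within this box only by lying one on each subdivided edge at $v$, and they then leave $t_v$ connected to a port. Hence the box together with $P_v$ contains a $4$-fan from $v$ to ports.

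Draw $K_5$ with one crossing, and regard the crossing as a sixth vertex, represented by $Q$. Realizing this plane graph on the six units gives a $TK_5$.\QED

\section{Proof of \sref{question}}\label{sec-question}
We fill triangles of graphs with no $TK_5$ by copies of one planar graph.

\head{The filling} Let $\Pi$ be the graph on $\{a,b,c,1,\dots,13\}$ that is the union of the eleven edge-disjoint triangles
\[
\begin{gathered}
(a,b,5),\ (b,1,3),\ (a,2,4),\ (c,1,2),\ (3,4,6),\ (5,7,8),\\
(3,8,9),\ (9,10,13),\ (7,12,13),\ (6,10,11),\ (a,11,12).
\end{gathered}
\]
It has $33$ edges. It is planar, its faces being these triangles, the pentagon $(a,b,1,c,2)$, and the quadrilaterals
\[
\begin{gathered}
(1,3,4,2),\ (a,4,6,11),\ (a,5,7,12),\ (b,3,8,5),\\
(3,6,10,9),\ (7,8,9,13),\ (10,11,12,13).
\end{gathered}
\]
In particular, $\Pi+ac+bc$ is planar. Each neighbourhood in $\Pi$ induces a perfect matching, so every edge lies in exactly one triangle. Two vertices with three common neighbours must therefore lie in three triangles each. Only $a$ and $3$ do so, and their common neighbours are just $b$ and $4$. Hence $\Pi$ has no $K_{2,3}$. The pairs $ab$, $bc$, $ac$ have one common neighbour each, namely $5$, $1$, $2$.

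\head{The construction} Let $R$ be a graph with no $TK_5$. Choose some triangles of $R$, and in each choose one edge as its \emph{base}, so that:
\begin{itemize}
\item[(R.1)] a base lies in only one chosen triangle, and any other edge lies in at most two;
\item[(R.2)] the bases contain no $4$-circuit, and no triangle of $R$ contains two bases.
\end{itemize}
For each chosen triangle add a copy of $\Pi$, identifying $a,b,c$ with its vertices so that $ab$ is the base. Then delete the edges of $R$ that are not bases, and call the result $R^*$.

\begin{statement}\label{fill}
$R^*$ contains no $TK_5$, no $K_4^-$, and no $K_{2,3}$.
\end{statement}

\pf $R^*$ is a subgraph of a clique-sum of $R$ and planar graphs along triangles, so it has no $TK_5$. By (R.1), the copies of $\Pi$ are edge-disjoint induced subgraphs of $R^*$. By (R.2), every triangle of $R^*$ lies in one copy. So there is no $K_4^-$.

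Consider two vertices $u,v$. Suppose $u\notin V(R)$. If $v$ is in the same copy, so are all common neighbours, and there are at most two. If not, the common neighbours are among the vertices $a,b,c$ of that copy, and $u$ is adjacent to at most two of these. Now suppose $u,v\in V(R)$. If they lie in a chosen triangle, they have one common neighbour for each such triangle and, by (R.2), none in $R$; this makes at most two. Otherwise all their common neighbours lie in $R$, and there is at most one.\QED

\noindent\textbf{Proof of \sref{question}.}
First take $R=C_7^2$ on $\mathbb Z_7$, and choose all seven triangles $\{i-1,i,i+1\}$, with base $\{i-1,i+1\}$. The bases form a $7$-circuit. The far ends of two adjacent bases differ by $4$, so they are nonadjacent in $R$. Thus (R.1) and (R.2) hold, and $R^*$ has $7+7\cdot13=98$ vertices and $7\cdot33=231$ edges. The graph $R-0$ is a strip of four triangles together with an edge joining its ends. It is planar with those triangles as faces, and each of the other three copies of $\Pi$, less the vertex $0$, attaches at the ends of one of its edges. So $R^*-0$ is planar.

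Next take a triangle $a_0a_1a_2$ and $t$ further vertices, each adjacent to $a_0,a_1,a_2$. For each of these vertices $z$ and each $i\in\mathbb Z_3$, add a copy of $C_7^2$ with $0,1,2$ identified with $a_i,z,a_{i+1}$. The resulting graph $R$ is a clique-sum of copies of $K_4$ and $C_7^2$ along triangles, so it has no $TK_5$. In each copy of $C_7^2$ choose the six triangles other than $\{0,1,2\}$, with the same bases as before.

Each edge $za_i$ lies in two chosen triangles, and each edge $a_ia_{i+1}$ lies in none, so (R.1) holds. The bases form paths of length $3$ between the vertices $z$ and $a_i$, and these paths are internally disjoint. Every triangle of $R$ containing a base lies within one copy of $C_7^2$. So (R.2) holds too. Finally, $R^*$ has $3+t(1+3(4+6\cdot13))=247t+3$ vertices and $18\cdot33\,t=594t$ edges.\QED

\end{document}
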